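\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{propintro}{Proposition}
\renewcommand{\thepropintro}{\Alph{propintro}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Zc}{\mathrm{Z}}
\newcommand{\Hc}{\mathrm{H}}
\newcommand{\SLZ}{\mathrm{SL}(2,\mathbb{Z})}
\newcommand{\SLR}{\mathrm{SL}(2,\mathbb{R})}
\DeclareMathOperator{\RC}{RC}
\DeclareMathOperator{\ord}{ord}

\title[Extending the Eholzer product]{Extensions of the Eholzer product to quasimodular forms on an arbitrary lattice}
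\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For any lattice in $\SLR$, we determine the weight homogeneous Poisson brackets on quasimodular forms that restrict to the first Rankin--Cohen bracket, with no assumption on the depth. We prove that each of them is the first term of a star product that restricts to the Eholzer product on modular forms. When the bracket respects the depth, the star product can be chosen to respect it, and we classify all such choices.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a lattice in $\SLR$ containing $-1$, and let $\M=\bigoplus\M_k$ be its algebra of modular forms, graded by the even weight $k$. Cohen \cite{Co} attached to $f\in\M_k$ and $g\in\M_\ell$ the modular forms
\[
\RC_m(f,g)=\sum_{r=0}^m(-1)^r\binom{k+m-1}{m-r}\binom{\ell+m-1}{r}D^rf\,D^{m-r}g,\qquad D=\frac1{2\pi i}\frac{d}{dz},
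\]
of weight $k+\ell+2m$. Their algebraic properties were investigated by Zagier \cite{Za}. The Eholzer product $\sum\hbar^m\RC_m$ is associative \cite{CMZ,CM,Yao}, and $\RC_1$ is a Poisson bracket.

Dumas and Royer \cite{DR} asked how these structures extend to the algebra $\Q=\bigoplus\Q_k$ of quasimodular forms. Call a Poisson bracket on $\Q$ \emph{compatible} if it restricts to $\RC_1$ on $\M$ and $\{\Q_k,\Q_\ell\}\subset\Q_{k+\ell+2}$. It is \emph{admissible} if, in addition, the depth of $\{f,g\}$ never exceeds the sum of the depths of $f$ and $g$. Two brackets are \emph{equivalent} if they differ by a graded automorphism of $\Q$ that fixes $\M$ pointwise. For $\Gamma=\SLZ$, the admissible brackets are classified in \cite{DR}: they are $\{\,,\}_1$, a family $(\,,)_\alpha$ with $\alpha\in\C$, and $\langle\,,\rangle_1$. Depth preserving deformations are built there for all of them except $\langle\,,\rangle_1$. These deformations do not extend the Eholzer product. On $\M$ they are given by the Serre derivative, and their second term is not $\RC_2$ (see \cite{CDMR}). Later work has carried the programme over to Jacobi and quasi-Jacobi forms \cite{CDMR,DMR}.

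In this paper we remove the restriction on the group and the hypothesis on the depth, and we deform every bracket so as to extend the Eholzer product itself.

If $\Gamma$ has a cusp, then $\Q=\M[\varphi]$ for a quasimodular form $\varphi$ of weight $2$, normalised as $E_2/12$ is for $\SLZ$. We write $P$ for $\varphi$ when it is regarded as an indeterminate. A compatible bracket then has the shape
\begin{equation}\label{eq:ab}
\{P,f\}=(2P+a)\,Df-k\,b\,f\qquad(f\in\M_k),
\end{equation}
where $a$ and $b$ are polynomials in $P$ whose coefficients are functions on the upper half plane $\HH$. We name three families after the type of differential equation that describes their symplectic leaves.

Let $\psi\in\Q_2$, and define $\kappa\in\C$ by $\psi-\kappa\varphi\in\M_2$. A cusp is \emph{resonant} if the expansion of $\psi$ in the local parameter $q$ has constant term $-1$. For even $w\ge2$, let $\Zc_w(\psi)$ be the space of pairs $(A,B)$ of holomorphic functions on $\HH$ such that $A$ and $B-A\varphi$ are meromorphic modular forms of weights $w$ and $w+2$, the functions $qA$ and $B$ are holomorphic at each cusp, and
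\begin{equation}\label{eq:coc}
DA-\psi A=(w-\kappa)B.
\end{equation}
Let $\Hc_w(\psi)$ be its quotient by the \emph{coboundaries} $((w-\kappa)g,\,Dg-\psi g)$, $g\in\M_w$.

\begin{propintro}[Affine family]\label{pA}
Assume that $\Gamma$ has a cusp. The admissible brackets are exactly those given by
\[
\{P,f\}=(\kappa P+A)Df-k(\psi P+B)f,\qquad\psi\in\Q_2,\quad(A,B)\in\Zc_2(\psi).
\]
The form $\psi$ is invariant under equivalence, and the classes with a given $\psi$ are the orbits of $\C^*$ in $\Hc_2(\psi)$. Moreover:
\begin{enumerate}[i)]
\item if $w\ne\kappa$, then $\dim\Hc_w(\psi)$ is the number of resonant cusps;
\item if $w=\kappa$, then $\dim\Hc_w(\psi)=\dim\M_{w+2}-\dim\M_w+\varepsilon+\varepsilon'$. Here $\varepsilon,\varepsilon'\in\{0,1\}$ are the dimensions of the spaces of solutions of $DA=\psi A$, respectively in $\M_w$ and among the forms of weight $w$ that are holomorphic on $\HH$ with at most simple poles at the cusps.
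\end{enumerate}
\end{propintro}

Let $\partial$ be the derivation of $\Q$ that lowers the depth. It equals $\partial/\partial P$ if $\Gamma$ has a cusp.

\begin{propintro}[Riccati family]\label{pB}
Let $\Gamma$ be any lattice, let $Q\in\Q_4$, and let $d$ be the derivation $D+Q\partial$ of $\Q$. Then $\{f,g\}=kf\,dg-\ell g\,df$, for $f\in\Q_k$ and $g\in\Q_\ell$, is a compatible bracket. If $\Gamma$ has a cusp, the classes of non-admissible brackets of this family are parametrised by $\M_4$.
\end{propintro}

A \emph{connection form} is the sum of a meromorphic modular form of weight $2$ and of $Dx/(kx)$, for some nonzero $x\in\M_k$ with $k>0$.

\begin{propintro}[Bernoulli family]\label{pC}
Assume that $\Gamma$ has a cusp. Let $n\ge2$, let $\lambda\in\C$, let $h$ be a connection form, and let $u\ne0$ and $F$ be meromorphic modular forms of weights $2-2n$ and $2$. Put
\begin{equation}\label{eq:bern}
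Y=P+F,\qquad\beta=\frac{Du}{(1-n)u},\qquad a=uY^n+\lambda Y,\qquad b=ha+\beta Y-DF.
\end{equation}
If $a$ and $b$ are holomorphic on $\HH$, and $qa$ and $b$ are holomorphic at each cusp, then \eqref{eq:ab} defines a compatible bracket. Such data exist if and only if $\Gamma$ has genus $0$ and at most two elliptic points.
\end{propintro}

\begin{theoremintro}\label{tA}
If $\Gamma$ has a cusp, every compatible bracket belongs to one of these three families. If $\Gamma$ is cocompact, every compatible bracket belongs to the Riccati family, and none is admissible.
\end{theoremintro}

For the modular group the answer is a short list.

\begin{theoremintro}\label{tB}
Let $\Gamma=\SLZ$. Every compatible bracket that is not admissible is equivalent to exactly one of the following, where $\nu$ runs through $\C$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c}
\{E_2,E_4\}&\{E_2,E_6\}\\\hline
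-\frac23E_2E_6-4E_4(E_2^2+\nu E_4)&-E_2E_4^2-6E_6(E_2^2+\nu E_4)\\\hline
E_2^2E_4-4E_2E_6&-E_2^2E_6-6E_2E_4^2\\
2E_2^2E_4-2E_4^2&2E_2^2E_6-2E_2E_4^2-4E_4E_6\\
-2E_2E_6&E_2^3E_4-3E_2E_4^2\\
-2E_2E_6-2E_4^2&E_2^3E_4+3E_2^2E_6-2E_4E_6\\
E_2^4-\frac43E_2E_6&-2E_2E_4^2\\
-E_2E_6&E_2^5-\frac32E_2E_4^2
\end{array}
\]
\end{theoremintro}

We turn to star products. An \emph{Eholzer deformation} of a compatible bracket is an associative product $\sum_{m\ge0}\hbar^m\mu_m$ on $\Q[[\hbar]]$ such that $\mu_0$ is the usual product, $\mu_1$ is the bracket, $\mu_m$ raises the weight by $2m$, and $\mu_m=\RC_m$ on $\M$ for every $m$. It is \emph{admissible} if each $\mu_m$ satisfies the condition on the depth.

\begin{theoremintro}\label{tC}
For every lattice, every compatible bracket has an Eholzer deformation such that $\mu_m(g,f)=(-1)^m\mu_m(f,g)$. If the bracket is admissible, this deformation can be chosen admissible.
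\end{theoremintro}

Two admissible Eholzer deformations are \emph{equivalent} if they are intertwined by a map $\mathrm{id}+\sum_{m\ge1}\hbar^mT_m$, where $T_m$ raises the weight by $2m$, does not raise the depth, and vanishes on $\M$.

\begin{theoremintro}\label{tD}
The equivalence classes of admissible Eholzer deformations of an admissible bracket with invariant $\psi$ are in bijection with $\prod_{m\ge1}\Hc_{2m+2}(\psi)$.
\end{theoremintro}

\begin{remark}
For $\SLZ$ we have $\psi=\kappa E_2/12$, and the cusp is resonant exactly when $\kappa=-12$. Hence $\Hc_w(\psi)$ is a line if $\kappa=-12$ or if $w=\kappa\equiv0,\pm2\pmod{12}$, and is zero otherwise. With $w=2$ we recover the classification of \cite{DR}: the brackets $\{\,,\}_1$, $(\,,)_\alpha$ and $\langle\,,\rangle_1$ have $\kappa=2$, $-3\alpha$ and $-12$. The admissible Eholzer deformations of $(\,,)_4$ and $\langle\,,\rangle_1$ depend on infinitely many parameters. Those of $(\,,)_\alpha$ depend on one parameter if $-3\alpha$ is an integer $\ge10$ congruent to $0$ or $\pm2$ modulo $12$. In all other cases the deformation is unique up to equivalence.
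\end{remark}

\begin{remark}
Kontsevich's theorem \cite{Ko} deforms any Poisson bracket on a polynomial ring. It does not prescribe the restriction to a subalgebra, and $\Q$ is in general not a polynomial ring. We start instead from the formula of Connes and Moscovici \cite{CM}, as do \cite{DR,CDMR}. For the Riccati family this suffices, and the result is an instance of Zagier's canonical Rankin--Cohen algebras \cite{Za} and of the extension-restriction method of \cite{CDMR}. For the other families the formula creates poles at the cusps, and the main work is to remove them. The use of Oh's Poisson polynomial rings \cite{Oh} comes from \cite{DR}. For their relation with Ore extensions, see \cite{LL,ChOh}.
\end{remark}

\begin{remark}
For groups other than $\SLZ$ we give the Bernoulli family by the normal form \eqref{eq:bern} and do not enumerate its members. We do not classify the deformations of non-admissible brackets.
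\end{remark}

\section{Modular and algebraic background}

\subsection{Quasimodular forms}\label{s:qm}
Let $X$ be the compactification of $\Gamma\backslash\HH$, and let $\K=\bigoplus_{k\in2\mathbb Z}\K_k$ be the ring of meromorphic modular forms. To examine a cusp we conjugate $\Gamma$ so that this cusp is $\infty$ and has width one, and we use $q=e^{2\pi iz}$. At any other point $\xi\in X$, the order $\ord_\xi$ is measured in a local coordinate on $\HH$. The forms that are holomorphic at $\xi$ span a subring $\OO_\xi$ of $\K$, and $\M=\bigcap_\xi\OO_\xi$. We use two consequences of the Riemann--Roch theorem.
\begin{itemize}
\item[(R1)] For each $\xi$, there are holomorphic modular forms of positive weights having orders $0$ and $1$ at $\xi$.
\item[(R2)] If $\Gamma$ has a cusp, the principal parts of a form of weight $k\ge2$ can be prescribed freely, subject to invariance at the elliptic points. Indeed, the obstructions are dual to the cusp forms of weight $2-k$.
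\end{itemize}

\begin{lemma}\label{l:res}
No connection form is holomorphic on $\HH$ and vanishes at every cusp.
\end{lemma}
\begin{proof}
Let $h$ be such a form and let $x\in\M_k$ be nonzero, with $k>0$. Then $2\pi i\,(Dx/(kx)-h)\,dz$ is a differential on $X$. Its poles are the zeros of $x$, there is at least one, and all the residues are positive. This contradicts the residue theorem.
\end{proof}

For the following facts on quasimodular forms on lattices, see \cite{NSZ}. If $\Gamma$ has a cusp, there is a connection form $\varphi$ that is holomorphic on $\HH$ and at the cusps. The ring $\Q$ is the polynomial ring $\M[\varphi]$, the depth is the degree in $\varphi$, and $D\varphi-\varphi^2$ is modular. For any lattice and any nonzero $x\in\M_k$ with $k>0$, the same statements hold for $\Q[1/x]=\M[1/x][\varphi_x]$, where $\varphi_x=Dx/(kx)$. If $\Gamma$ is cocompact, then $\Q_2=\M_2$ by Lemma~\ref{l:res}, so the elements of $\Q_4$ have depth at most $1$.

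\subsection{The Eholzer product}
Let $\SLR$ act on $\Omega=\HH\times\C^*$ by $\gamma(z,t)=(\gamma z,(cz+d)^{-2}t)$. We identify a form $f$ of weight $k$ with the $\Gamma$-invariant function $f(z)t^{k/2}$, and usually omit the power of $t$. The vector fields
\[
W=2t\frac{\partial}{\partial t},\qquad V=tD
\]
satisfy $[W,V]=2V$. Both $W$ and $V-\varphi W$ are $\Gamma$-invariant. At a cusp we use the coordinates $(q,t)$, in which $V=tq\,\partial/\partial q$. We have
\begin{equation}\label{eq:CM}
\RC_m(f,g)=\sum_{r=0}^m(-1)^r\left(V^r\binom{W+m-1}{m-r}f\right)\left(V^{m-r}\binom{W+m-1}{r}g\right).
\end{equation}
By \cite{CM} (see also \cite[Section 1]{CDMR}), this formula defines an associative product
\[
f\star g=\sum_m\hbar^m\RC_m(f,g)
\]
for any commutative algebra with two derivations satisfying $[W,V]=2V$. The substitution $\hbar\mapsto-\hbar$ is an anti-automorphism of $\star$, and we call its fixed points \emph{even}. We give $\hbar$ the weight $-2$.

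The bidifferential operators \eqref{eq:CM} on $\Omega$ are $\SLR$-invariant. Indeed, by Cohen's theorem they are so on the functions $f(z)t^{k/2}$ with $k=2,4,\dots$, and these span all jets.

\subsection{Poisson brackets and flat pairs}\label{s:flat}
Assume that $\Gamma$ has a cusp, and let $v$ be an indeterminate of even weight $w$. Given two polynomials $a,b$ in $v$ with meromorphic coefficients, we extend $W$ and $V$ to $\Omega\times\C$ by
\[
Wv=wv+a,\qquad Vv=b.
\]
We call $(a,b)$ a \emph{flat pair} if $a$ and $b-(wv+a)\varphi$ are elements of $\K[v]$ of weights $w$ and $w+2$, and if
\begin{equation}\label{eq:J}
Da+b\,\partial_va-a\,\partial_vb=0.
\end{equation}
Here $D$ acts on the coefficients only. The first condition says that the extended fields $W$ and $V-\varphi W$ are $\Gamma$-invariant and homogeneous. It also defines $b$ in the chart of each cusp. The second says that $[W,V]=2V$ still holds, because $([W,V]-2V)v$ is minus the left side of \eqref{eq:J}.

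\begin{lemma}\label{l:dict}
The formula $\{f,g\}=Wf\cdot Vg-Vf\cdot Wg$ gives a bijection between the Poisson brackets of weight $2$ on $\M[v]$ that extend $\RC_1$ and the flat pairs such that
\begin{equation}\label{eq:hol}
\text{$a$ and $b$ are holomorphic on $\HH$, and $qa$ and $b$ are holomorphic at each cusp.}
\end{equation}
\end{lemma}
\begin{proof}
A homogeneous derivation of $\M$ extends to the fraction field, so it is a $\Gamma$-invariant meromorphic vector field on $\Omega$. The two forms in (R1) are local coordinates along the fibre above $\xi$, also when $\xi$ is a cusp. Hence such a vector field preserves $\M$ if and only if it is holomorphic on $\Omega$ and in each chart $(q,t)$.

A skew-symmetric biderivation of $\M[v]$ that extends $\RC_1$ is determined by the map $\{v,\cdot\}$ on $\M$. This map is a polynomial in $v$ whose coefficients are derivations of $\M$. Writing it as $(wv+a)V-bW$, we obtain the invariance condition and \eqref{eq:hol}. The Jacobi identity for $W\wedge V$ means that $[W,V]\wedge W\wedge V=0$. Since $[W,V]-2V$ is a multiple of $\partial_v$, this is equivalent to \eqref{eq:J}.
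\end{proof}

For $v=P$ we get \eqref{eq:ab}. The bracket is admissible if and only if $a$ and $b$ have degree at most $1$. The equivalences are the substitutions $P\mapsto cP+g$ with $c\in\C^*$ and $g\in\M_2$.

\section{Poisson structures}
In \S\S\ref{s:aff}--\ref{s:ber}, the group has a cusp.

\subsection{The affine family}\label{s:aff}
We prove Proposition~\ref{pA}. For later use we take $v$ of any even weight $w\ge2$. Write $a=(\kappa-w)v+A$ and $b=\psi v+B$, so that
\begin{equation}\label{eq:aff}
Wv=\kappa v+A,\qquad Vv=\psi v+B.
\end{equation}
The two coefficients of \eqref{eq:J} say that $\kappa$ is constant and that \eqref{eq:coc} holds. The other conditions of Lemma~\ref{l:dict} say that $\psi-\kappa\varphi\in\M_2$ and complete the definition of $\Zc_w(\psi)$. Replacing $v$ by $cv+g$ leaves $\psi$ unchanged, multiplies $(A,B)$ by $c$, and adds the coboundary of $g$. This gives the classification.

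If $A$ has a simple pole at a cusp, then $DA-\psi A$ is holomorphic there exactly when the cusp is resonant. So for $w\ne\kappa$ the map $(A,B)\mapsto A$ identifies $\Zc_w(\psi)$ with the forms of weight $w$ that are holomorphic except for simple poles at resonant cusps. It identifies the coboundaries with $\M_w$, and (R2) gives i).

For $w=\kappa$, the form $A$ ranges over a space of dimension $\varepsilon'$. For each $A$, the possible $B$ form an affine space over $\M_{w+2}$, which is nonempty by (R2). The coboundaries form a space of dimension $\dim\M_w-\varepsilon$. This gives ii).\qed

\subsection{The Riccati family}\label{s:ric}
We prove Proposition~\ref{pB}. The derivation $d$ is homogeneous of weight $2$ and agrees with $D$ on $\M$. Together with the weight derivation it spans a two-dimensional Lie algebra, so the bracket is Poisson and compatible. This holds for any lattice.

These brackets are exactly those with $a=0$. Indeed, if $a=0$, then \eqref{eq:J} is empty, $W$ is the weight derivation, and Lemma~\ref{l:dict} only requires
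\[
b=2\varphi P+sP^2+g_2P+g_4,\qquad s\in\C,\quad g_2\in\M_2,\quad g_4\in\M_4.
\]
The derivation $d=V+(P-\varphi)W$ gives the same bracket as $V$. It agrees with $D\colon\Q\to\Q$ on $\M$, and $dP=(s+2)P^2+g_2P+g_4$ is an arbitrary element of $\Q_4$. The bracket is non-admissible if and only if $s\ne0$. In that case a unique equivalence brings it to $s=1$ and $g_2=0$, and $g_4$ is then a complete invariant.\qed

\subsection{The Bernoulli family}\label{s:ber}
The pair \eqref{eq:bern} satisfies the invariance condition, because $h-\varphi$, $\beta-2\varphi$ and $DF-2\varphi F$ are modular. The term $ha$ in $b$ does not contribute to \eqref{eq:J}. The derivation $D+(\beta Y-DF)\partial_P$ maps $Y$ to $\beta Y$, hence $a$ to $\beta a$, and this is \eqref{eq:J}. The first statement of Proposition~\ref{pC} thus follows from Lemma~\ref{l:dict}.

The coefficients of $a=\sum a_jP^j$ and $b=\sum b_jP^j$ are
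\begin{equation}\label{eq:coef}
\begin{aligned}
a_0&=F(uF^{n-1}+\lambda),&a_1&=nuF^{n-1}+\lambda,&a_j&=\tbinom njuF^{n-j}\quad(2\le j\le n),\\
b_0&=ha_0+\beta F-DF,&b_1&=ha_1+\beta,&b_j&=ha_j\quad(2\le j\le n).
\end{aligned}
\end{equation}

\begin{lemma}\label{l:poles}
Assume that the pair \eqref{eq:bern} satisfies \eqref{eq:hol}, and let $S\subset X$ be the set of poles of $F$.
\begin{enumerate}[i)]
\item The form $u$ has a zero in $\HH$ or is holomorphic at some cusp. The group has genus $0$ and at most two elliptic points.
\item All the poles of $F$ have the same order $p$.
\item At each $\xi\in S$, the polynomials $a$ and $b$ are holomorphic, $uF^{n-1}$ is holomorphic with value $-\lambda$, and
\[
\ord_\xi a_j\ge(j-1)p,\qquad\ord_\xi b_j\ge(j-1)p-1\qquad(j\ge0).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $u$ had no zero in $\HH$ and a pole at every cusp, then $h=b_n/u$ would contradict Lemma~\ref{l:res}.

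The tensor $u\,(\partial/\partial z)^{\otimes(n-1)}$ is a meromorphic section of $T_X^{\otimes(n-1)}$. Let $(n-1)\nu_\xi$ be its order at $\xi$, so that $\sum\nu_\xi$ is the Euler characteristic of $X$. At an interior point with ramification index $e$, and at a cusp, we have respectively
\[
\nu_\xi=1-\frac1e+\frac{\ord_\xi u}{(n-1)e}\ge1-\frac1e,\qquad\nu_\xi=1+\frac{\ord_\xi u}{n-1}\ge1-\frac1{n-1}.
\]
These lower bounds are nonnegative, and we have just seen that at least one inequality is strict. So $X$ has genus $0$ and $\sum\nu_\xi=2$. Suppose that there are three elliptic points. If $n=2$, the $\nu_\xi$ are integers and their sum is at least $3$. If $n\ge3$, these points and one cusp already contribute $2$ to the sum of the lower bounds. Both cases are impossible, which proves i).

Let $F$ have a pole of order $p$ at $\xi$. As $a_0$ has at most a simple pole, $uF^{n-1}$ is holomorphic at $\xi$, that is, $\ord_\xi u\ge(n-1)p$. Hence $\nu_\xi\ge1+(p-1)/e$ at an interior point, and $\nu_\xi\ge1+p$ at a cusp. If $S$ has more than one point, all the poles are therefore simple. This proves ii). By \eqref{eq:coef} we also get the bound on $a_j$ for $j\ge1$.

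We check that $a_0$ is holomorphic at $\xi$. Only the case of a cusp needs proof. Then $\nu_\xi=2$ and all the other $\nu$ vanish. The form $u$ has negative weight, so it has a pole at some other cusp, and this forces $n=2$. Thus $\ord_\xi u=1$, and $u$ has no zero in $\HH$ and a pole at every other cusp. By Lemma~\ref{l:res}, the form $h=b_2/u$ has $\ord_\xi h\le0$. Now $ha_0=b_0+D(uF)/u$ is holomorphic at $\xi$, because $D(uF)$ is divisible by $q$. Hence so is $a_0$.

It follows that $uF^{n-1}$ takes the value $-\lambda$ at $\xi$. Then $a_1$ and $uF^{n-1}$ have the same order at $\xi$: they are proportional if $\lambda=0$, and both are units otherwise. Since $ha_1=b_1-\beta$ has at most a simple pole, so has $huF^{n-1}$. This gives the bound on $b_j$ for $j\ge2$. For $j\le1$ it follows from holomorphy.
\end{proof}

To finish the proof of Proposition~\ref{pC}, assume that $\Gamma$ has genus $0$ and at most two elliptic points. Choose two distinct interior points of $X$ that include the elliptic ones. A vector field on $X$ vanishing at both gives $u\in\K_{-2}$ with simple zeros at these points, no other zero, and simple poles at the cusps. Since the genus is $0$, there is a form $x$ of some weight $k>0$ that vanishes to the same order $N$ at the two points and nowhere else. Take $n=2$, $F=0$, $h=Dx/(kx)$ and $\lambda=k/N$. Then
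\[
b=huP^2+\left(\frac{Dx}{Nx}-\frac{Du}u\right)P,
\]
and \eqref{eq:hol} holds.\qed

\subsection{Classification}\label{s:class}
We prove Theorem~\ref{tA}. Suppose first that $\Gamma$ has a cusp. The case $a=0$ is the Riccati family, so let $a$ have degree $n\ge0$. We use the following observation.

\emph{If a polynomial $b$ of degree $m\ge2$ satisfies \eqref{eq:J}, then $m=n$.} Indeed, the coefficient of $P^{m+n-1}$ in \eqref{eq:J} is $(n-m)a_nb_m$.

If $n\le1$, the bracket is therefore admissible. Let $n\ge2$ and put $u=a_n$. Since $b_n-u\varphi$ is modular, $h=b_n/u$ is a connection form. The polynomial $b-ha$ satisfies \eqref{eq:J} and has degree less than $n$, hence at most $1$. Let $\beta$ be its coefficient of $P$, and put $V_0=D+(b-ha)\partial_P$. Then \eqref{eq:J} reads $V_0a=\beta a$.

Put $Y=P+a_{n-1}/(nu)$. Write $a=\sum c_jY^j$, so that $c_n=u$ and $c_{n-1}=0$, and write $V_0Y=\beta Y+\beta_0$. The equation $V_0a=\beta a$ becomes
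\[
Dc_j+(j-1)\beta c_j+(j+1)\beta_0c_{j+1}=0.
\]
For $j=n$ it gives $\beta=Du/((1-n)u)$, and for $j=n-1$ it gives $\beta_0=0$. The remaining equations say that $c_j^{\,n-1}$ is a constant multiple of $u^{j-1}$. The form $u$ has negative weight, so by \eqref{eq:hol} it has a simple pole at some cusp. Since $c_j\in\K$, we get $c_j=0$ unless $n-1$ divides $j-1$.

For $n\ge3$ this leaves $a=uY^n+\lambda Y$ with $\lambda$ constant. For $n=2$ it leaves $a=uY^2-c^2/u$ with $c\in\C$. We then replace $Y$ by $Y-c/u$, which also satisfies $V_0Y=\beta Y$, and obtain $a=uY^2+2cY$. In both cases $Y=P+F$ with $F\in\K_2$, and $V_0Y=\beta Y$ is the formula for $b$ in \eqref{eq:bern}.

Suppose now that $\Gamma$ is cocompact. For each nonzero $x$ of positive weight, \S\ref{s:flat} applies to $\Q[1/x]=\M[1/x][P]$ away from the zeros of $x$, with $\varphi_x$ in place of $\varphi$. Changing $x$ adds an element of $\K_2$ to $P$ and does not change $a=WP-2P$. By (R1), it follows that $a\in\Q_2=\M_2$. Equation \eqref{eq:J} becomes $Da=a\,\partial_Pb$. If $a\ne0$, it has a zero in $\HH$, and we can choose $x$ nonzero at that point. There $\partial_Pb$ is holomorphic and $Da/a$ is not, a contradiction. Hence $a=0$.

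As in \S\ref{s:ric}, the bracket on $\Q[1/x]$ is then given by a derivation $d$ that agrees with $D$ on $\M$. This derivation is unique, since $\{x,g\}=kx\,dg-\ell g\,Dx$ for $g$ of weight $\ell$. So it does not depend on $x$, and $d=D+Q\partial$ with $Q\in\Q_4$. As $Q$ has depth at most $1$, the coefficient of $P^2$ in $b=dP-2(P-\varphi_x)P$ is $-1$. Thus $\{Dx,x\}$ has depth $2$, and the bracket is not admissible.\qed

\subsection{The modular group}
We prove Theorem~\ref{tB}, using $E_2$ as the indeterminate $P$. Since $\M_2=0$, the equivalences are the rescalings of $P$. The first row of the table comes from \S\ref{s:ric}. It remains to list the data \eqref{eq:bern}. Put $\Delta=E_4^3-E_6^2$, and let $\rho$ and $i$ be the zeros of $E_4$ and $E_6$.

The form $u\Delta$ lies in $\M_{14-2n}$, and $u$ has a pole at the cusp. By Lemma~\ref{l:poles}, $u$ has a zero in $\HH$. Hence $n=2,3,4,5$, and $u\Delta$ is proportional to $E_4E_6$, $E_4^2$, $E_6$, $E_4$ respectively.

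By the same lemma, $uF^{n-1}$ is holomorphic at the poles of $F$, with value $-\lambda$. For $n=2$, replacing $(F,\lambda)$ by $(F+\lambda/u,-\lambda)$ does not change $(a,b)$, so we may assume that $F$ has no pole at $i$. Then $F$ is a multiple of $E_6/E_4$, and $F=0$ if $n\ge4$.

Since $hu$ is holomorphic, $h$ vanishes at the cusp and has poles only at the zeros of $u$. These poles are simple, because a form of weight $2$ cannot have a double pole at $\rho$. Hence
\[
h=r\frac{DE_4}{E_4}+s\frac{DE_6}{E_6},\qquad4r+6s=1,
\]
with $s=0$ for $n=3,5$ and $r=0$ for $n=4$. The residues of $b_1=ha_1+\beta$ must vanish, so
\[
r\,a_1(\rho)=\frac{\ord_\rho u}{n-1},\qquad s\,a_1(i)=\frac{\ord_iu}{n-1}.
\]
At a zero of $u$, the value of $a_1$ is $\lambda$ if $F$ is holomorphic there, and $(1-n)\lambda$ otherwise. These equations determine $r$, $s$ and $\lambda$.

Finally, a rescaling of $P$ replaces $(u,F)$ by $(c^{1-n}u,cF)$. If $F=0$, we use it to normalise $u$. Otherwise we normalise $F$, and $u$ is fixed by the value of $uF^{n-1}$ at $\rho$. Six cases remain:
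\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
n&2&2&3&3&4&5\\\hline
F&0&E_6/E_4&0&E_6/E_4&0&0\\
\lambda&10&2&4&-2&2&1\\
(r,s)&(\frac1{10},\frac1{10})&(-\frac12,\frac12)&(\frac14,0)&(\frac14,0)&(0,\frac16)&(\frac14,0)\\
u\Delta&5E_4E_6&2E_4E_6&-2E_4^2&-2E_4^2&3E_6&-2E_4
\end{array}
\]
Substituting them in \eqref{eq:ab} and using Ramanujan's differential equations gives the last six rows of Theorem~\ref{tB}, in this order. The results are polynomials in $E_2$, $E_4$ and $E_6$, so all six cases occur. They are told apart by $n$ and by whether $P$ divides $a$.\qed

\section{Star products}

\subsection{The product along the leaves}\label{s:leaf}
Let $(a,b)$ be a flat pair. The extended fields $W$ and $V$ span a $\Gamma$-invariant foliation of $\Omega\times\C$, whose leaves are locally graphs $v=v(z,t)$. Formula \eqref{eq:CM} defines an associative product $\star$, which on each leaf is the Eholzer product of $\Omega$. So $\star$ is $\Gamma$-invariant and can be computed in the chart of any cusp. It is therefore a homogeneous product on $\K[v][[\hbar]]$ that extends the Eholzer product of $\K[[\hbar]]$. If $a$ and $b$ are holomorphic at $\xi$, it preserves $\OO_\xi[v][[\hbar]]$.

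For the Riccati family we have $a=0$, so $\star$ preserves $\Q[[\hbar]]$, and Theorem~\ref{tC} follows. This includes the cocompact case, where $\star$ preserves each $\Q[1/x][[\hbar]]$ and does not depend on $x$. From now on $\Gamma$ has a cusp.

In general $a$ has poles at the cusps, and we look for another subalgebra of $\K[P][[\hbar]]$. Let $\Pi\in\K[P][[\hbar]]$ be congruent modulo $\hbar$ to an element of $P+\K_2$. Every element of $\K[P][[\hbar]]$ has a unique expansion
\[
\sum_{m\ge0}\hbar^m\sum_jf_{m,j}\star\Pi^{\star j}\qquad(f_{m,j}\in\K),
\]
with finite inner sums. For $R=\M$ or $R=\OO_\xi$, let $R\langle\Pi\rangle$ be the set of such series with all $f_{m,j}\in R$. We say that $\Pi$ is \emph{regular at $\xi$} if $\Pi\star\OO_\xi\subset\OO_\xi\langle\Pi\rangle$, that is, if $\OO_\xi\langle\Pi\rangle$ is a subalgebra. For instance, $P$ is regular wherever $a$ and $b$ are holomorphic, and then $\OO_\xi\langle P\rangle=\OO_\xi[P][[\hbar]]$. Successive approximation in $\hbar$ gives the following rule:
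\begin{equation}\label{eq:change}
\parbox{0.82\textwidth}{if $\Pi$ is regular at $\xi$, and $\Pi'\in\OO_\xi\langle\Pi\rangle$ is congruent modulo $\hbar$ to an element of $\Pi+\OO_\xi$, then $\OO_\xi\langle\Pi'\rangle=\OO_\xi\langle\Pi\rangle$, so $\Pi'$ is regular at $\xi$.}
\end{equation}

\begin{lemma}\label{l:gen}
Suppose that $\Pi\equiv P\pmod\hbar$ is even, of weight $2$, and regular at every point of $X$. Then the bracket has an Eholzer deformation with $\mu_m(g,f)=(-1)^m\mu_m(f,g)$.
\end{lemma}
\begin{proof}
By uniqueness of the expansions, $\M\langle\Pi\rangle=\bigcap_\xi\OO_\xi\langle\Pi\rangle$, so it is a subalgebra. The formula
\begin{equation}\label{eq:sym}
\Phi(fP^j)=\tfrac12\left(f\star\Pi^{\star j}+\Pi^{\star j}\star f\right)\qquad(f\in\M)
\end{equation}
defines a homogeneous $\C[[\hbar]]$-linear bijection $\Q[[\hbar]]\to\M\langle\Pi\rangle$. It is the identity on $\M$ and commutes with $\hbar\mapsto-\hbar$. In particular $\Phi(g)\equiv g\pmod{\hbar^2}$ for $g\in\Q$. The product $\Phi^{-1}(\Phi(f)\star\Phi(g))$ has all the required properties.
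\end{proof}

\subsection{Deformation of the affine family}
The next lemma shows that simple poles at the cusps disappear from the commutation rule. We allow meromorphic coefficients and any even weight $w$.

\begin{lemma}\label{l:ore}
For a flat pair of the form \eqref{eq:aff}, we have
\begin{equation}\label{eq:ore}
v\star f=\sigma(f)\star v+\delta(f)\qquad(f\in\K[[\hbar]]),
\end{equation}
where $\sigma$ is an automorphism and $\delta$ is a $\sigma$-derivation of $(\K[[\hbar]],\star)$. Modulo $\hbar^2$,
\[
\sigma\equiv\mathrm{id}+2\hbar(\kappa V-\psi W),\qquad\delta\equiv2\hbar(AV-BW).
\]
Locally, $\sigma$ is conjugation by $\theta=t^{\kappa/2}\exp(2\pi i\int\psi\,dz)$ for the product $\star$. If \eqref{eq:hol} holds at $\xi$, then $\sigma$ and $\delta$ preserve $\OO_\xi[[\hbar]]$.
\end{lemma}
\begin{proof}
The fields $W$ and $V$ do not raise the degree in $v$, so \eqref{eq:ore} defines $\sigma$ and $\delta$ uniquely. Their algebraic properties follow from associativity, and their first terms from $v\star f-f\star v\equiv2\hbar\{v,f\}$.

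The leaves are $v=\theta\cdot(c+y)$ with $c\in\C$, where $y$ solves the compatible system $Wy=A/\theta$, $Vy=B/\theta$. Restrict \eqref{eq:ore} to these leaves and let $c$ vary. With $\theta^{\star-1}$ the inverse for $\star$, we get
\begin{equation}\label{eq:conj}
\sigma(f)=\theta\star f\star\theta^{\star-1},\qquad\delta(f)=\theta\star(y'\star f-f\star y'),\qquad\text{where }y'=\theta^{\star-1}\star(\theta y).
\end{equation}

The last statement is clear if $A$ is holomorphic at $\xi$. Otherwise $\xi$ is a cusp, $A$ has a simple pole, and \eqref{eq:coc} shows that $\psi$ has constant term $-1$. Let $\R$ be the ring of germs of holomorphic functions of $(q,\log t)$ at a point with $q=0$. Then $q\theta$ is a unit of $\R$. Hence $Wy\in\R$ and $Vy\in q\R$, so both partial derivatives of $y$ lie in $\R$, and $y\in\R$.

The fields $W$ and $V$ preserve each $q^j\R$. Therefore $\theta^{\star-1}\in q\R[[\hbar]]$, and $y'$ and $\sigma(f)$ lie in $\R[[\hbar]]$ for $f\in\OO_\xi$. Moreover $V\R\subset q\R$, and every term of $\RC_m$ with $m\ge1$ contains $V$. So the commutator in \eqref{eq:conj} is divisible by $q$. This cancels the pole of $\theta$, and $\delta(f)\in\R[[\hbar]]$.
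\end{proof}

For an admissible bracket, Lemma~\ref{l:ore} shows that $\Pi=P$ is regular everywhere, and Lemma~\ref{l:gen} applies. The map $\Phi$ sends the elements of depth at most $s$ onto the series $\sum_{j\le s}f_j\star P^{\star j}$ with $f_j\in\M[[\hbar]]$. By \eqref{eq:ore} this filtration is multiplicative, so the deformation is admissible. Theorem~\ref{tC} is proved for the affine family.

\begin{remark}
The leaves of the bracket $\langle\,,\rangle_1$ of \cite{DR} are $E_2=G+c/\Delta$, where $G=E_4^2E_6/(2\Delta)$. Its deformation is thus given by
\[
E_2\star f=\sigma(f)\star E_2+G\star f-\sigma(f)\star G\qquad(f\in\M),
\]
where $\sigma$ is conjugation by $1/\Delta$ for the Eholzer product.
\end{remark}

\subsection{Deformation of the Bernoulli family}
We keep the notation of \eqref{eq:bern} and Lemma~\ref{l:poles}, and construct an element $\Pi$ as in Lemma~\ref{l:gen}. We have
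\[
WY=(2+\lambda)Y+uY^n,\qquad VY=(\lambda h+\beta)Y+huY^n.
\]
As for a classical Bernoulli equation, the substitution $v=Y^{1-n}$ makes this system affine:
\begin{equation}\label{eq:v}
Wv=(1-n)\bigl((2+\lambda)v+u\bigr),\qquad Vv=(1-n)\bigl((\lambda h+\beta)v+hu\bigr).
\end{equation}

\emph{Step 1: extraction of a root.} The fields $W$ and $V$ preserve $Y^j\K[Y]$ for every $j\in\mathbb Z$. In $\K[Y,Y^{-1}][[\hbar]]$ we can therefore solve, order by order,
\[
v\star U=1,\qquad\widehat Y^{\star(n-1)}=U,\qquad\widehat Y\equiv Y\pmod\hbar,
\]
and the solutions satisfy $U\in Y^{n-1}\K[Y][[\hbar]]$ and $\widehat Y\in Y\K[Y][[\hbar]]$. They are unique, hence even and homogeneous, and $\widehat Y$ has weight $2$.

\emph{Step 2: $\widehat Y$ is regular at every $\xi\notin S$.} Since $F$ is holomorphic at $\xi$, the coefficients $hu$ and $\lambda h+\beta$ of $VY=b+DF$ are holomorphic there. So the pair \eqref{eq:v} satisfies \eqref{eq:hol} at $\xi$. By Lemma~\ref{l:ore}, its maps $\sigma$ and $\delta$ preserve $\OO_\xi[[\hbar]]$. Multiplying \eqref{eq:ore} by $U$ on both sides gives
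\[
f\star U=U\star\sigma(f)+U\star\delta(f)\star U.
\]
Since $\delta$ is divisible by $\hbar$, we may iterate this relation and obtain
\[
U\star g=\sum_{j\ge0}(-1)^j\sigma^{-1}(\delta\sigma^{-1})^j(g)\star U^{\star(j+1)}\qquad(g\in\OO_\xi[[\hbar]]).
\]
Let $\Lambda$ be the set of series $\sum_m\hbar^m\sum_jf_{m,j}\star U^{\star j}$ with $f_{m,j}\in\OO_\xi$ and finite inner sums. The last formula shows that $\Lambda$ is a subalgebra, and that conjugation $\tau$ by $U$ satisfies $(\tau-\mathrm{id})\Lambda\subset\hbar\Lambda$.

Conjugation by $\widehat Y$ is congruent to the identity modulo $\hbar$, and its $(n-1)$-th power is $\tau$. It is therefore equal to $\exp\bigl(\frac1{n-1}\log\tau\bigr)$, and it preserves $\Lambda$. Hence
\[
\widehat Y\star\OO_\xi\subset\Lambda\star\widehat Y\subset\OO_\xi\langle\widehat Y\rangle.
\]

\emph{Step 3: a bound at the points of $S$.} Let $\xi\in S$. In the local chart at $\xi$, consider the valuation
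\[
\omega_\xi\Bigl(\sum c_jP^j\Bigr)=\min_j(\ord_\xi c_j-jp),
\]
extended to rational functions of $P$. Lemma~\ref{l:poles}\,iii) says that $\omega_\xi(WP)\ge-p$ and $\omega_\xi(VP)\ge-p-1$. So $W$ does not lower $\omega_\xi$, and $V$ lowers it by at most $1$. Each term of $\RC_m$ contains $V$ exactly $m$ times. Putting $\omega_\xi(\sum\hbar^mg_m)=\inf_m(m+\omega_\xi(g_m))$, we obtain
\[
\omega_\xi(f\star g)\ge\omega_\xi(f)+\omega_\xi(g).
\]
Since $\omega_\xi(Y)=-p$, induction on the order in $\hbar$ in Step 1 gives $\omega_\xi(U)\ge-(n-1)p$, and then $\omega_\xi(\widehat Y)\ge-p$.

\emph{Step 4: removal of the poles.} For even $m\ge0$, we construct even elements $\Pi_m\equiv P\pmod\hbar$ of weight $2$ such that
\begin{enumerate}[a)]
\item $\Pi_m\in\OO_\xi\langle\widehat Y\rangle$ for $\xi\notin S$;
\item $\omega_\xi(\Pi_m)\ge-p$ for $\xi\in S$;
\item the coefficients of $\hbar^0,\dots,\hbar^m$ in $\Pi_m$ are holomorphic on $S$.
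\end{enumerate}
Take $\Pi_0=\widehat Y-F$. Given $\Pi_{m-2}$, let $\sum c_jP^j$ be its coefficient of $\hbar^m$. The form $c_j$ has weight $2+2m-2j$, and b) gives $\ord_\xi c_j\ge(j-1)p-m$ on $S$.

If $c_j$ is holomorphic on $S$, put $g_j=0$. Otherwise $(j-1)p-m<0$. Then $j\le m$, so the weight of $c_j$ is at least $2$. By (R2) there is a form $g_j$ of that weight, holomorphic outside $S$, such that $c_j-g_j$ is holomorphic on $S$. In both cases $\ord_\xi g_j\ge(j-1)p-m$ at every point of $S$. Put
\[
\Pi_m=\Pi_{m-2}-\frac{\hbar^m}2\sum_j\left(g_j\star\Pi_{m-2}^{\star j}+\Pi_{m-2}^{\star j}\star g_j\right).
\]
This element is even. It satisfies a) by Step 2, b) by Step 3, and c) by construction.

Let $\Pi$ be the $\hbar$-adic limit of the $\Pi_m$. For $\xi\notin S$, it is regular by a), Step 2 and \eqref{eq:change}. For $\xi\in S$, the element $P$ is regular by Lemma~\ref{l:poles}\,iii). By c) we have $\Pi\in\OO_\xi[P][[\hbar]]=\OO_\xi\langle P\rangle$, so $\Pi$ is regular by \eqref{eq:change}. Lemma~\ref{l:gen} now applies. In view of Theorem~\ref{tA}, this completes the proof of Theorem~\ref{tC}.\qed

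\subsection{Classification of the admissible deformations}
We prove Theorem~\ref{tD}. Write the bracket as $\{P,f\}=\sigma_0(f)P+\delta_0(f)$, with $\sigma_0=\kappa V-\psi W$. By Oh's theorem \cite{Oh}, if $\sigma_0$ is a Poisson derivation of $\M$ and $\eta$ is a derivation, then $\{v,f\}=\sigma_0(f)v+\eta(f)$ defines a Poisson bracket on $\M[v]$ if and only if
\begin{equation}\label{eq:oh}
\eta(\{f,g\})=\{\eta(f),g\}+\{f,\eta(g)\}+\sigma_0(f)\eta(g)-\eta(f)\sigma_0(g).
\end{equation}
By \S\ref{s:aff}, the solutions of \eqref{eq:oh} of weight $w+2$ are thus the derivations $AV-BW$ with $(A,B)\in\Zc_w(\psi)$. We identify the two spaces.

\emph{Reduction to commutation rules.} In an admissible Eholzer deformation $*$, the product $P*f$ has depth at most $1$ for $f\in\M$. Hence $P*f=\sigma(f)*P+\delta(f)$, where $\sigma$ is an automorphism of weight $0$ and $\delta$ is a $\sigma$-derivation of weight $2$ of $(\M[[\hbar]],\star)$. Modulo $\hbar^2$ they equal $\mathrm{id}+2\hbar\sigma_0$ and $2\hbar\delta_0$.

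Conversely, every such pair comes from a deformation. Take the $\hbar$-adic completion of the Ore extension defined by $(\sigma,\delta)$, and identify it with $\Q[[\hbar]]$ by \eqref{eq:sym}. Modulo $\hbar^2$ this sends $fP^j$ to $f*P^{*j}+\hbar j\{P,f\}P^{j-1}$, from which one checks that $\mu_1$ is the bracket.

An equivalence is determined by the image of $P$. This image has the form $e*P+g$, with $e\in1+\hbar\M[[\hbar]]$ of weight $0$ and $g\in\hbar\M[[\hbar]]$ of weight $2$, and any such element may be used. So we must classify the pairs $(\sigma,\delta)$ modulo the changes
\[
\sigma'(f)=e\star\sigma(f)\star e^{\star-1},\qquad\delta'(f)=e\star\delta(f)+g\star f-\sigma'(f)\star g.
\]

\emph{Normalisation of $\sigma$.} Let $\sigma_\psi$ be the automorphism of Lemma~\ref{l:ore}, which depends only on $\psi$. Suppose that $\sigma-\sigma_\psi$ has leading term $\hbar^m\eta$, with $m\ge2$. Then $\eta$ is a Poisson derivation of weight $2m$, that is, an element of $\Zc_{2m-2}(0)$. Proposition~\ref{pA}\,i) gives $\Hc_{2m-2}(0)=0$, so $\eta=\{x,\cdot\}$ for some $x\in\M_{2m-2}$. Taking $e=1-\hbar^{m-1}x/2$ removes this term. In the limit we reach $\sigma=\sigma_\psi$.

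A change that preserves $\sigma_\psi$ has $e$ central. Then $e=1$, because no nonzero form of positive weight is central for $\RC_1$. It remains to classify the $\delta$ modulo the inner derivations
\[
I_g(f)=g\star f-\sigma_\psi(f)\star g.
\]

\emph{Classification of $\delta$.} We use three facts.

First, the leading coefficient of any $\sigma_\psi$-derivation satisfies \eqref{eq:oh}. To see this, apply the derivation to $f\star g-g\star f$ and take the lowest order in $\hbar$.

Second, Lemma~\ref{l:ore} attaches to each $c\in\Zc_w(\psi)$ a $\sigma_\psi$-derivation $\delta_c$ of $\M[[\hbar]]$, of weight $w$, with $\delta_c\equiv2\hbar c\pmod{\hbar^2}$.

Third, for $g\in\M_w$, the derivation $I_g$ is congruent modulo $\hbar^2$ to $2\hbar$ times the coboundary of $g$. If this coboundary vanishes, then $g$ is a constant multiple of $\theta$, and $I_g=0$ by \eqref{eq:conj}.

Choose in each $\Zc_{2m+2}(\psi)$ a complement $C_m$ of the coboundaries, and let $c_0\in\Zc_2(\psi)$ correspond to $\delta_0$. By successive approximation, the three facts give
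\[
\delta=\delta_{c_0}+\sum_{m\ge1}\hbar^m(\delta_{c_m}+I_{g_m}),\qquad c_m\in C_m,\quad g_m\in\M_{2m+2}.
\]
Every sequence $(c_m)$ occurs. The sequence is determined by $\delta$. Indeed, consider two such expressions and the first index at which the $c_m$ or the $I_{g_m}$ differ. There the difference of the $c_m$ is a coboundary, hence zero. The difference of the $g_m$ then has zero coboundary, so the $I_{g_m}$ agree by the third fact, a contradiction. Adding an inner derivation changes only the $g_m$. The classes are therefore parametrised by $\prod_{m\ge1}C_m\simeq\prod_{m\ge1}\Hc_{2m+2}(\psi)$.\qed

\end{document}
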